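\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rmk}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Er}{\mathcal{E}}
\newcommand{\dist}{\mathbf{d}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}

\title{Exact Rate of Convergence and Gaussian Correction for the Wavelet-Type Expansion of Generalized Hermite Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

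\begin{document}
\maketitle

\begin{abstract}
A generalized Hermite process of order $d\ge2$ and self-similarity exponent $H\in(1/2,1)$ can be approximated by the scaling function part of its wavelet-type expansion. Ayache, Hamonier and Loosveldt proved that the uniform error at scale $J$ is almost surely $O(J^{d/2}2^{-J(H-1/2)})$. This is much slower than the rate, essentially $2^{-JH}$, available for fractional Brownian motion.

We show that the loss is due to a single conditionally Gaussian term. If one adds to the approximation an independent Brownian motion, run with the conditional variance as its clock, then under a suitable coupling the error becomes $O(2^{-J(H-\varepsilon)})$ for every $\varepsilon>0$. The exponent $H$ cannot be improved. We deduce that the exact almost sure rate of the uncorrected expansion is $\sqrt{\log J}\,2^{-J(H-1/2)}$, for every $d\geq 2$, and we find the constants in both the upper and the lower limit. Finally, we prove that the truncated expansion has the optimal order among all approximations built from a given number of Wiener integrals.
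\end{abstract}

\section{Introduction and background}

Fractional Brownian motion (FBM) is well suited to multiresolution approximation. If its Hurst parameter is $H$, discarding the scales finer than $2^{-J}$ in the expansion of Meyer, Sellan and Taqqu \cite{MST} produces a uniform error of order $2^{-JH}$, up to a power of $J$. This article studies the corresponding error for the non-Gaussian relatives of FBM: the Hermite processes, which arise in the non-central limit theorems of \cite{DM,Taqqu}, and their generalizations introduced in \cite{BT}.

Throughout, we fix an integer $d\ge2$ and real numbers
\[
h_1,\dots,h_d\in(1/2,1)\quad\text{such that}\quad H:=h_1+\dots+h_d-d+1>1/2 .
\]
Let $I_n$ be the multiple Wiener integral of order $n$ with respect to a two-sided Brownian motion $B$. The \emph{generalized Hermite process} is the continuous version of
\begin{equation}\label{defX}
X(t):=I_d(K_t),\qquad K_t(x_1,\dots,x_d):=\int_0^t\prod_{\ell=1}^d\frac{(s-x_\ell)_+^{h_\ell-3/2}}{\Gamma(h_\ell-1/2)}\,ds .
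\end{equation}
It is $H$-self-similar and has stationary increments. Equal parameters $h_\ell$ give the Hermite process of order $d$, called the Rosenblatt process when $d=2$.

\begin{Rmk}\label{meyer}
We work with a real Meyer wavelet basis $\psi_{j,k}=2^{j/2}\psi(2^j\cdot-k)$, $(j,k)\in\Z^2$, and with the convention $\widehat f(\xi)=(2\pi)^{-1/2}\int e^{-i\xi x}f(x)\,dx$. Let $V_J$ be the closed span of the $\psi_{j,k}$ with $j<J$. We use three standard facts (see \cite{MST,AHL}).
\begin{enumerate}[(a)]
\item The spaces $V_0$ and $V_1$ are invariant under integer translations.
\item If $f\in V_J$, then $\widehat f$ vanishes outside $[-2^{J+2}\pi/3,2^{J+2}\pi/3]$.
\item For $h\in(1/2,1)$, the fractional primitive
\[
\psi_h(s):=\frac1{\Gamma(h-1/2)}\int_\R(s-x)_+^{h-3/2}\psi(x)\,dx
\]
belongs to the Schwartz class.
\end{enumerate}
\end{Rmk}

Let $P_J$ be the orthogonal projection onto $V_J$. The \emph{approximation process at scale $J$} is $X_J(t):=I_d(P_J^{\otimes d}K_t)$. For the Rosenblatt process it was introduced by Pipiras \cite{Pipiras}, and Ayache and Esmili \cite{AE} estimated its rate of convergence when $d=2$. The general case is due to Ayache, Hamonier and Loosveldt. They expressed $X_J$ through FARIMA sequences and fractional scaling functions, and obtained the following bound, in which $\|f\|_{T,\infty}:=\sup_{t\in[0,T]}|f(t)|$.

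\begin{Thm}[{\cite[Theorem 2.12]{AHL}}]\label{old}
For each $T>0$ there is an almost surely finite random variable $C$ such that, for all $J\in\N$,
\[
\|X-X_J\|_{T,\infty}\le C\,J^{d/2}\,2^{-J(H-1/2)} .
\]
\end{Thm}

The same bound was proved for finite partial sums in \cite[Theorem 2.14]{AHL}, and for a simulation algorithm in \cite{AHL2}. To our knowledge it has not been improved, and no matching lower bound is known. The recent numerical study \cite{Lechiheb} still relies on it, and points out that the unknown random constant leaves one without a guarantee at a fixed scale. Two questions are therefore left open.
\begin{itemize}
\item[(a)] What is the true size of the error? Does it depend on the order of the chaos through a factor such as $J^{d/2}$?
\item[(b)] The exponent $H-1/2$ tends to $0$ as $H$ approaches $1/2$. Can one recover the exponent $H$ of the Gaussian case?
\end{itemize}

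We answer both. The factor $J^{d/2}$ must be replaced by $\sqrt{\log J}$, and the random constant by an explicit deterministic one. No choice of $2^J$ Wiener integrals yields a better exponent than $H-1/2$. However, the error is, up to $O(2^{-J(H-\varepsilon)})$, a time-changed Brownian motion, the Brownian motion being independent of the variables which define $X_J$. Adding this term to $X_J$ restores the exponent $H$.

Replacing the tail of a series by a Gaussian term is a known idea. Asmussen and Rosi\'nski \cite{AR} used it for the small jumps of L\'evy processes. Veillette and Taqqu \cite{VT} used it for the one-dimensional Rosenblatt distribution, whose chi-square expansion has independent terms (see also \cite{LP}). Here we deal with whole paths in an arbitrary chaos, and the tail is not independent of the part which is kept. Our coupling rests on a theorem of Sakhanenko \cite{Sak} and on the conditioning scheme of Berkes, Liu and Wu \cite{BLW}. The description of the error by tensor products of wavelets with different dilation indices comes from \cite{AE,AHL}. Theorem \ref{old} itself is not used.

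Section \ref{sec2} contains our three main theorems, the strategy, and the estimates common to all the proofs. The theorems are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}. The classical results that we need on Wiener chaos and on couplings are stated in Appendices \ref{appA} and \ref{appB}.

\section{Strategies, main results and some major ingredients}\label{sec2}

We write $\|\cdot\|$ for the norm of $L^2(\R^n)$ and $\|\cdot\|_p$ for that of $L^p(\Omega)$. For a process $Z$ we set $\|Z\|_{T,p}:=(\E\|Z\|_{T,\infty}^p)^{1/p}$. The letters $c$ and $C$ denote positive deterministic constants. They may depend on the fixed parameters of a statement, but never on $J$. We put
\[
\gamma:=H-\tfrac12,\qquad \beta:=2-2\max_\ell h_\ell .
\]
Since $\sum_\ell(1-h_\ell)=1-H<1/2$ and $d\ge2$, we have $0<\beta<1/2$.

The variables $g_\lambda:=I_1(\psi_\lambda)$, $\lambda=(j,k)\in\Z^2$, are independent and $\mathcal N(0,1)$. For $A\subset\Z^2$, let $\F(A):=\sigma(g_\lambda:\lambda\in A)$, and let $P_A$ be the projection onto the closed span of $(\psi_\lambda)_{\lambda\in A}$. With $\Lambda_J:=\{(j,k):j<J\}$ and $\F_J:=\F(\Lambda_J)$, formula \eqref{condexp} gives $X_J(t)=\E[X(t)\mid\F_J]$. The \emph{clock at scale $J$} is the conditional variance
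\[
v_J(t):=\E\big[(X(t)-X_J(t))^2\bigm|\F_J\big].
\]
It has a continuous version (Proposition \ref{variance}), which we always use. Our first theorem answers question (b).

\begin{Thm}\label{main1}
\begin{enumerate}[(a)]
\item On an extension of the probability space there are standard Brownian motions $W_J$, $J\in\N$, with $W_J$ independent of $\F_J$, such that for all $T>0$, $p\ge1$ and $\varepsilon>0$,
\begin{equation}\label{eqmain1}
\|X-X_J-W_J\circ v_J\|_{T,p}\le C\,2^{-J(H-\varepsilon)},\qquad J\in\N .
\end{equation}
In particular, $\|X-X_J-W_J\circ v_J\|_{T,\infty}=O(2^{-J(H-\varepsilon)})$ almost surely.
\item The exponent $H$ is optimal. There is $c>0$ such that, for every $J\in\N$ and every process $Z$, on any extension, whose marginals are conditionally Gaussian (possibly degenerate) given $\F_J$,
\[
\E\,|X(2^{-J})-Z(2^{-J})|\ge c\,2^{-JH}.
\]
\end{enumerate}
\end{Thm}

Thus $X_J+W_J\circ v_J$ is obtained by sampling the variables which already define $X_J$, together with one independent Brownian motion. Part (a) couples this process with an exact path of $X$ having the same low frequencies.

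To state the second theorem, we set, for $\lambda=(j,k)$,
\[
a_{\ell,\lambda}(s):=2^{j(1-h_\ell)}\psi_{h_\ell}(2^js-k).
\]
Let $\rho_J(s,s')$ be the $d\times d$ matrix with entries $\sum_{\lambda\in\Lambda_J}a_{\ell,\lambda}(s)a_{\ell',\lambda}(s')$. Writing $\per$ for the permanent, we define $\sigma\ge0$ by
\begin{equation}\label{sigma}
\sigma^2:=\frac{1}{1-2^{1-2H}}\int_0^1\!\!\int_\R\big(\per\rho_1(s,s')-\per\rho_0(s,s')\big)\,ds'\,ds .
\end{equation}

\begin{Thm}\label{main2}
The constant $\sigma$ is finite and positive, and the following hold for every $T>0$.
\begin{enumerate}[(a)]
\item Almost surely,
\begin{align}
\limsup_{J\to\infty}\ \frac{2^{J(H-1/2)}}{\sqrt{\log J}}\,\|X-X_J\|_{T,\infty}&=\sigma\sqrt{2T},\label{limsup}\\
\liminf_{J\to\infty}\ 2^{J(H-1/2)}\sqrt{\log J}\,\|X-X_J\|_{T,\infty}&=\sigma\pi\sqrt{T/8}.\label{liminf}
\end{align}
\item On an extension there are standard Brownian motions $W^\circ_J$, with $W_J^\circ$ independent of $\F_J$, such that for all $p\ge1$ and $\kappa<1-\max_\ell h_\ell$,
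\begin{equation}\label{eqmain2}
\big\|2^{J(H-1/2)}(X-X_J)-\sigma W_J^\circ\big\|_{T,p}\le C\,2^{-J\kappa}.
\end{equation}
In particular, the rescaled error converges in law in $C([0,T])$ to $\sigma$ times a Brownian motion, and
\[
\E\|X-X_J\|_{T,\infty}\sim\sigma\sqrt{\pi T/2}\;2^{-J(H-1/2)}.
\]
\end{enumerate}
\end{Thm}

Part (b) shows that a correction with a deterministic clock already improves the exponent $H-1/2$. We do not claim that the range of $\kappa$ is optimal.

The third theorem concerns approximations which use finitely many Gaussian variables. Fix $T>0$ and $\eta\in(0,1)$, and put
\[
\Lambda_J^*:=\big\{(j,k):-J^2\le j<J,\ |k|\le2^jT+2^{\eta J}\big\}.
\]
For $\boldsymbol\lambda\in(\Z^2)^d$, write $\psi_{\boldsymbol\lambda}:=\psi_{\lambda_1}\otimes\dots\otimes\psi_{\lambda_d}$. Let $e_n$ be the infimum of $\|X-Z\|_{T,2}$ over all $\varphi_1,\dots,\varphi_n\in L^2(\R)$ and all continuous processes $Z$ that are measurable with respect to $I_1(\varphi_1),\dots,I_1(\varphi_n)$.

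\begin{Thm}\label{main3}
\begin{enumerate}[(a)]
\item Let $\mathcal S_J$ be finite sets with $(\Lambda_J^*)^d\subset\mathcal S_J\subset(\Lambda_J)^d$ for large $J$, and put
$\widetilde X_J(t):=\sum_{\boldsymbol\lambda\in\mathcal S_J}\langle K_t,\psi_{\boldsymbol\lambda}\rangle I_d(\psi_{\boldsymbol\lambda})$.
Then $\|X_J-\widetilde X_J\|_{T,p}\le C2^{-LJ}$ for all $L,p\geq 1$. Consequently, Theorems \ref{main1}(a) and \ref{main2} hold on $[0,T]$ with $\widetilde X_J$ in place of $X_J$.
\item For all $n\in\N$, one has $c\,n^{-(H-1/2)}\le e_n\le C\,n^{-(H-1/2)}$. The order is attained by the choice $\mathcal S_J=(\Lambda_J^*)^d$.
\end{enumerate}
\end{Thm}

\begin{Rmk}
The partial sums in \cite[Theorem 2.14]{AHL} depend on $T>2$ and $b,b',g>0$. They keep those indices of $(\Lambda_J)^d$ which satisfy $\min j_\ell\ge-2^{Jb}$ and $\max|k_\ell|\le2^{J+1}T$ when $\max j_\ell\ge0$, and $\min j_\ell\ge-2^{Jb'}$ and $\max|k_\ell|\le2^{Jg}$ otherwise. For $\eta<\min(1,g)$ and large $J$, this set contains $(\Lambda_J^*)^d$. Hence \eqref{limsup} and \eqref{liminf} also give the exact rate in that theorem.
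\end{Rmk}

The strategy is to work conditionally on $\F_J$. The long memory of $X$ is carried by the low frequencies. Once they are frozen, the increments of $X-X_J$ over intervals slightly longer than $2^{-J}$ are almost $1$-dependent. A strong invariance principle for such variables gives Theorem \ref{main1}(a). The clock is close to a linear function, and this leads to Theorem \ref{main2}. The lower bounds in Theorems \ref{main1} and \ref{main3}, and the positivity of $\sigma$, come from a Fourier estimate of the symmetrized kernel.

We now prepare these ingredients. By Fubini's theorem (see \cite[Remark 2.5]{AHL}),
\begin{equation}\label{coef}
\langle K_t,\psi_{\boldsymbol\lambda}\rangle=\int_0^t\prod_{\ell=1}^d a_{\ell,\lambda_\ell}(s)\,ds .
\end{equation}
The rapid decay of the functions $\psi_{h_\ell}$ gives, for every $L>0$,
\begin{equation}\label{decay}
\sum_{k\in\Z}\big|a_{\ell,(j,k)}(s)\,a_{\ell',(j,k)}(s')\big|\le C\,2^{j(2-h_\ell-h_{\ell'})}\big(1+2^j|s-s'|\big)^{-L},
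\end{equation}
uniformly in $j\in\Z$ and $s,s'\in\R$. For a set $A$ contained in some $\Lambda_J$, we define
\[
f_\ell^A(s):=\sum_{\lambda\in A}a_{\ell,\lambda}(s)\psi_\lambda,\qquad f^A(s):=f_1^A(s)\otimes\dots\otimes f_d^A(s).
\]

\begin{Lemma}\label{local}
Let $J\ge0$ and $A\subset A'\subset\Lambda_J$.
\begin{enumerate}[(a)]
\item One has $P_A^{\otimes d}K_t=\int_0^tf^A(s)\,ds$, and so $\E[X(t)\mid\F(A)]=\int_0^tI_d(f^A(s))\,ds$.
\item One has $\|f^{A'}(s)-f^A(s)\|\le C2^{J/2}\max_\ell\|f_\ell^{A'\setminus A}(s)\|$.
\item If $|2^js-k|\ge r\geq 0$ for all $(j,k)\in A$, then $\|f_\ell^A(s)\|\le C2^{J/2}(1+r)^{-L}$ for every $L>0$.
\end{enumerate}
The constants do not depend on $A$, $A'$, $s$ or $r$.
\end{Lemma}

\begin{proof}
By \eqref{decay}, the series defining $f_\ell^A(s)$ converges in $L^2(\R)$, locally uniformly in $s$, and $\|f_\ell^A(s)\|\le C2^{J(1-h_\ell)}$. Part (a) follows on comparing coefficients with \eqref{coef} and using \eqref{condexp}. For (b), change the $d$ factors one at a time and use $\sum_\ell(1-h_\ell)<1/2$. For (c), the contribution of the level $j$ to $\|f_\ell^A(s)\|^2$ is at most $C2^{2j(1-h_\ell)}(1+r)^{-2L}$. Sum over $j<J$.
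\end{proof}

\begin{Rmk}\label{scaling}
For $m\in\Z$, the Brownian motion $2^{m/2}B(2^{-m}\cdot)$ has the wavelet coefficients $g_{j+m,k}$. Substituting it for $B$ turns $X(t)$, $X_j(t)$ and $\F_j$ into $2^{mH}X(2^{-m}t)$, $2^{mH}X_{j+m}(2^{-m}t)$ and $\F_{j+m}$, respectively. We refer to this as \emph{scaling}.
\end{Rmk}

From now on we use the normalized error and clock
\[
\Er_J:=2^{J\gamma}(X-X_J),\qquad \bar v_J:=2^{2J\gamma}v_J .
\]

\begin{Prop}\label{variance}
The integral in \eqref{sigma} converges absolutely and is nonnegative. For $J\ge0$ and $s,t\in[0,T]$,
\begin{align}
\|\Er_J(t)-\Er_J(s)\|_2&\le C|t-s|^{1/2},\label{v1}\\
\|\bar v_J(t)-\bar v_J(s)\|_2&\le C|t-s|,\label{v2}\\
\|\bar v_J(t)-\sigma^2t\|_2&\le C2^{-J\beta}.\label{v3}
\end{align}
\end{Prop}

\begin{proof}
Put $\Delta_j:=X_{j+1}-X_j$ and $q_j(t):=\E[\Delta_j(t)^2\mid\F_j]$. We first study $j=0$, for all $t\ge0$.

Let $u_\ell(s):=f_\ell^{\Lambda_0}(s)$ and $w_\ell(s):=f_\ell^{\Lambda_1\setminus\Lambda_0}(s)$. By \eqref{decay},
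\begin{align}
|\langle w_\ell(s),w_{\ell'}(s')\rangle|&\le C(1+|s-s'|)^{-4},\label{ww}\\
|\langle u_\ell(s),u_{\ell'}(s')\rangle|&\le C\sum_{j<0}2^{j\beta}(1+2^j|s-s'|)^{-2}\le C(1+|s-s'|)^{-\beta}.\label{uu}
\end{align}
For $D\subset\{1,\dots,d\}$, let $U_D(s):=I_{d-\#D}\big(\bigotimes_{\ell\notin D}u_\ell(s)\big)$. This variable is $\F_0$-measurable, and its moments are bounded uniformly in $s$. The $u_\ell$ are orthogonal to the $w_{\ell'}$, so Lemma \ref{local}(a) and \eqref{product} give $\Delta_0(t)=\int_0^tY(s)\,ds$, where
\[
Y(s):=I_d\big(f^{\Lambda_1}(s)-f^{\Lambda_0}(s)\big)=\sum_{D\ne\emptyset}U_D(s)\,I_{\#D}\Big(\bigotimes_{\ell\in D}w_\ell(s)\Big).
\]
By \eqref{permanent},
\[
\Theta(s,s'):=\E[Y(s)Y(s')\mid\F_0]=\sum_{\#D=\#D'\ge1}c_{D,D'}(s,s')\,U_D(s)U_{D'}(s'),
\]
where $c_{D,D'}(s,s')$ is the permanent of $(\langle w_\ell(s),w_{\ell'}(s')\rangle)_{\ell\in D,\ell'\in D'}$. By \eqref{ww}, both $|c_{D,D'}(s,s')|$ and $\|\Theta(s,s')\|_2$ are at most $C(1+|s-s'|)^{-4}$. Since $q_0(t)=\int_{[0,t]^2}\Theta$, it follows that
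\begin{equation}\label{level0}
\|\Delta_0(t)-\Delta_0(s)\|_2^2\le C|t-s|,\qquad \|q_0(t)-q_0(s)\|_2\le C|t-s|.
\end{equation}

Next we compute the mean of $q_0$. By \eqref{permanent} and the orthogonality of $\Lambda_0$ and $\Lambda_1\setminus\Lambda_0$ components,
\[
r(s,s'):=\E\,\Theta(s,s')=\per\rho_1(s,s')-\per\rho_0(s,s').
\]
So the integral in \eqref{sigma} converges absolutely; call it $\sigma_0^2$. Formula \eqref{defX} and Lemma \ref{local}(a) make sense for every real $t$, and $K_{t+1}-K_1$ is the translate of $K_t$ by $(1,\dots,1)$. By Remark \ref{meyer}(a), $f^{\Lambda_J}(s+1)$ is therefore the same translate of $f^{\Lambda_J}(s)$ for $J=0,1$. Hence $r(s+1,s'+1)=r(s,s')$. Together with the decay of $r$, this gives
\[
\E\,q_0(t)=\int_0^t\!\!\int_\R r(s,s')\,ds'\,ds+O(1)=\sigma_0^2t+O(1),
\]
uniformly in $t\ge0$. In particular $\sigma_0^2\geq 0$.

We turn to the fluctuations of $q_0$. Fix $D,D'$ and $y\in\R$, and set $F_y(s):=U_D(s)U_{D'}(s+y)$. Apply Lemma \ref{covlemma} with \eqref{uu}, noting that $1+|s-s'|\le(1+|y|)(1+|s-s'\pm y|)$. We obtain
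\[
|\Cov(F_y(s),F_y(s'))|\le C(1+|y|)^{2\beta}(1+|s-s'|)^{-2\beta}.
\]
Since $2\beta<1$, for any interval $I\subset[0,t]$,
\[
\Big\|\int_I c_{D,D'}(s,s+y)\big(F_y(s)-\E F_y(s)\big)\,ds\Big\|_2\le C(1+|y|)^{\beta-4}(1+t)^{1-\beta}.
\]
Take $I=[0,t]\cap[-y,t-y]$, integrate over $y$ by Minkowski's inequality, and sum over $D,D'$. This proves
\begin{equation}\label{level0b}
\|q_0(t)-\sigma_0^2t\|_2\le C(1+t)^{1-\beta}.
\end{equation}

By scaling, $(\Delta_j,q_j)$ has the law of $\big(2^{-jH}\Delta_0(2^j\cdot),2^{-2jH}q_0(2^j\cdot)\big)$. For $j\ge0$ and $s,t\le T$, the estimates \eqref{level0} and \eqref{level0b} become
\begin{gather*}
\|\Delta_j(t)-\Delta_j(s)\|_2\le C2^{-j\gamma}|t-s|^{1/2},\qquad \|q_j(t)-q_j(s)\|_2\le C2^{-2j\gamma}|t-s|,\\
\|q_j(t)-\sigma_0^22^{-2j\gamma}t\|_2\le C2^{-2j\gamma-j\beta}.
\end{gather*}
The $\Delta_j(t)$ are martingale differences. Hence $X-X_J=\sum_{j\ge J}\Delta_j$ and $v_J(t)=\sum_{j\ge J}\E[q_j(t)\mid\F_J]$. Conditional expectation is a contraction, and $\sigma^2=\sigma_0^2\sum_{j\ge0}2^{-2j\gamma}$. Summing over $j\ge J$ thus gives \eqref{v1}, \eqref{v2} and \eqref{v3}.
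\end{proof}

The variables $\Er_J(t)$ and $\bar v_J(t)$ lie in the sum of the chaoses of order at most $2d$. So Lemma \ref{kolmo} applies, and for every $p\geq 1$,
\begin{equation}\label{bounded}
\sup_{J\ge0}\big(\|\Er_J\|_{T,p}+\|\bar v_J\|_{T,p}\big)<\infty .
\end{equation}

Our last ingredient is the Fourier estimate. Let $\widetilde K_T$ be the symmetrization of $K_T$. Let $\Pi_R$ be the orthogonal projection of $L^2(\R)$ onto the functions whose Fourier transform vanishes outside $\mathcal A_R:=\{\xi:R\le|\xi|\le3dR\}$.

\begin{Lemma}\label{spectral}
Fix $T>0$. For $R\ge1/T$, the kernel $K^R:=\Pi_R^{\otimes d}\widetilde K_T$ satisfies
\[
\|K^R\|^2\ge c\,R^{1-2H}\quad\text{and}\quad\Big\|\int_\R K^R(x,\cdot)\varphi(x)\,dx\Big\|^2\le C\,R^{-2H}\|\varphi\|^2
\]
for all $\varphi\in L^2(\R)$. The constants do not depend on $R$.
\end{Lemma}

\begin{proof}
Put $\alpha_\ell:=h_\ell-1/2$, $\alpha:=\sum_\ell\alpha_\ell=H-1+d/2$ and $\chi(u):=\int_0^Te^{-isu}\,ds$. Away from the origin, the Fourier transform of $x\mapsto(s-x)_+^{\alpha_\ell-1}/\Gamma(\alpha_\ell)$ is $(2\pi)^{-1/2}e^{-is\xi}(-i\xi)^{-\alpha_\ell}$. Therefore, for $\xi\in\mathcal A_R^d$,
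\[
\widehat{K^R}(\xi)=\frac{\chi(\xi_1+\dots+\xi_d)}{(2\pi)^{d/2}\,d!}\sum_{\tau\in\mathfrak S_d}m_\tau(\xi),\qquad m_\tau(\xi):=\prod_{\ell=1}^d(-i\xi_\ell)^{-\alpha_{\tau(\ell)}}.
\]

We must rule out cancellations in the sum over the permutations $\tau$. An argument of $m_\tau(\xi)$ is
\[
\frac\pi4\sum_\ell\sgn\xi_\ell-\frac\pi2\sum_\ell(1-h_{\tau(\ell)})\sgn\xi_\ell .
\]
The first term does not depend on $\tau$. The second has modulus at most $\frac\pi2(1-H)<\frac\pi4$. Hence $|\sum_\tau m_\tau|\ge2^{-1/2}\sum_\tau|m_\tau|\ge cR^{-\alpha}$ on $\mathcal A_R^d$.

Suppose that $\xi_1,\dots,\xi_{d-1}\in[2R,3R]$ and $|\xi_1+\dots+\xi_d|\le1/T$. Then $\xi_d\in\mathcal A_R$ and $|\chi(\xi_1+\dots+\xi_d)|\ge T/2$. These points form a set of volume $2R^{d-1}/T$. So $\|K^R\|^2\ge cR^{d-1-2\alpha}=cR^{1-2H}$.

For the second bound we treat each $\tau$ separately. Its contribution to the Fourier transform of $\int K^R(x,\cdot)\varphi(x)\,dx$ is a constant multiple of
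\[
G(\xi_2+\dots+\xi_d)\prod_{\ell=2}^d\mathbf 1_{\mathcal A_R}(\xi_\ell)(-i\xi_\ell)^{-\alpha_{\tau(\ell)}},
\]
where
\[
G(u):=\int_{\mathcal A_R}\chi(u+\xi)(-i\xi)^{-\alpha_{\tau(1)}}\widehat\varphi(-\xi)\,d\xi .
\]
Convolution with $\chi$ is bounded on $L^2(\R)$, because $\chi$ is a multiple of the Fourier transform of an indicator function. Thus $\|G\|\le CR^{-\alpha_{\tau(1)}}\|\varphi\|$. Integrate first in $\xi_2$ and then in the remaining $d-2$ variables. The squared norm of the contribution is at most $CR^{d-2-2\alpha}\|\varphi\|^2=CR^{-2H}\|\varphi\|^2$.
\end{proof}

\begin{Cor}\label{positive}
One has $\sigma>0$ and $(\mathrm{Id}-P_0)^{\otimes d}\widetilde K_1\ne0$.
\end{Cor}

\begin{proof}
Take $T=1$ and $R=2^{J+3}$, with $J\geq 0$. By Remark \ref{meyer}(b), the range of $\Pi_R$ is orthogonal to $V_J$. Hence
\[
\E\,v_J(1)=d!\,\|\widetilde K_1-P_J^{\otimes d}\widetilde K_1\|^2\ge\|(\mathrm{Id}-P_J)^{\otimes d}\widetilde K_1\|^2\ge\|K^R\|^2\ge c\,2^{-2J\gamma}.
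\]
The case $J=0$ gives the second claim. Letting $J\to\infty$ and using \eqref{v3} gives the first.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{sec3}

For random vectors $S,S'$ of $\R^n$, let $\dist_p(S,S')$ be the infimum of $\|\max_k|S_k-S_k'|\,\|_p$ over all couplings of their laws. This is a Wasserstein distance, so it satisfies the triangle inequality. We shall often use the inequality
\begin{equation}\label{max}
\big\|\max_{k\le n}|Z_k|\,\big\|_p\le n^{1/p}\max_{k\le n}\|Z_k\|_p .
\end{equation}

The first lemma is a finite version of the scheme of Berkes, Liu and Wu \cite{BLW}; see \cite{KW} for a non-stationary extension of that scheme. We apply it conditionally on $\F_J$, where neither stationarity nor a lower bound on the variances is available. We therefore give a full proof.

\begin{Lemma}\label{blocks}
Let $p>2$. Let $\zeta_0,\dots,\zeta_n$ be independent random vectors, and let $\xi_i=F_i(\zeta_{i-1},\zeta_i)$, $1\le i\le n$, be centred real random variables with $\|\xi_i\|_p\le M$. Put $S_k:=\xi_1+\dots+\xi_k$ and $s_k^2:=\E S_k^2$. If $W$ is a standard Brownian motion, then
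\[
\dist_p\big((S_k)_{k\le n},(W(s_k^2))_{k\le n}\big)\le C\,n^{1/p}M,
\]
where $C$ depends only on $p$.
\end{Lemma}

\begin{proof}
By adding zero terms we may assume that $n=3m$. Let $\mathcal Z:=\sigma(\zeta_0,\zeta_3,\dots,\zeta_{3m})$. For $0\le i<m$, define
\begin{gather*}
\mu_i':=\E[\xi_{3i+1}\mid\zeta_{3i}],\qquad \nu_i:=\E[\xi_{3i+2}\mid\zeta_{3i+1}],\qquad \mu_i'':=\E[\xi_{3i+3}\mid\zeta_{3i+3}],\\
Q_i':=\xi_{3i+1}-\mu_i'+\nu_i,\qquad Q_i'':=\xi_{3i+2}-\nu_i+\xi_{3i+3}-\mu_i''.
\end{gather*}
All these variables have $L^p$ norm at most $4M$, and
\[
S_{3i+3}-S_{3i}=\mu_i'+\mu_i''+Q_i'+Q_i''.
\]
The variable $Q_i'$ is a function of $(\zeta_{3i},\zeta_{3i+1})$, and $\E[Q_i'\mid\mathcal Z]=0$. The variable $Q_i''$ is a function of $(\zeta_{3i+1},\zeta_{3i+2},\zeta_{3i+3})$, and $\E[Q_i''\mid\mathcal Z,\zeta_{3i+1}]=0$. So, conditionally on $\mathcal Z$, the sums $Q_i'+Q_i''$ are independent and centred, with variances $(\theta_i')^2+(\theta_i'')^2$, where
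\[
\theta_i':=\E[(Q_i')^2\mid\zeta_{3i}]^{1/2},\qquad\theta_i'':=\E[(Q_i'')^2\mid\zeta_{3i+3}]^{1/2}.
\]

Let $N_i',N_i''$ be standard Gaussian variables, independent of each other and of the $\zeta_i$. Set
\[
A_i':=\mu_i'+\theta_i'N_i',\qquad A_i'':=\mu_i''+\theta_i''N_i'',\qquad S_k^*:=\sum_{i<k}(A_i'+A_i'').
\]
By Jensen's inequality, $\|A_i'\|_p+\|A_i''\|_p\le CM$. Given $\mathcal Z$, the vector $(S_k^*)_k$ is Gaussian, with the same mean and covariance as $(S_{3k})_k$. In particular $\E(S_k^*)^2=s_{3k}^2$. Apply Theorem \ref{sakh} conditionally on $\mathcal Z$ and integrate by means of \eqref{convex}. This gives
\begin{equation}\label{firststep}
\dist_p\big((S_{3k})_{k\le m},(S_k^*)_{k\le m}\big)\le Cn^{1/p}M .
\end{equation}

Now regroup the terms. Put $A_{-1}'':=0$ and $U_i:=A_{i-1}''+A_i'$. Each $U_i$ is centred and is a function of $(\zeta_{3i},N_{i-1}'',N_i')$, so the $U_i$ are independent. Moreover,
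\[
S_k^*=\sum_{i<k}U_i+A_{k-1}'',
\]
and the last term is independent of the sum. Hence $\tau_k:=\sum_{i<k}\E U_i^2$ satisfies $|\tau_k-s_{3k}^2|\le CM^2$. Theorem \ref{sakh} for the $U_i$, and \eqref{max} for the $A_k''$, yield
\begin{equation}\label{secondstep}
\dist_p\big((S_k^*)_{k\le m},(W(\tau_k))_{k\le m}\big)\le Cn^{1/p}M .
\end{equation}

Finally, let $l\le n$ and $k=\lfloor l/3\rfloor$. Then $\|S_l-S_{3k}\|_p\le2M$. As the $\xi_i$ are $1$-dependent, $|s_{i}^2-s_{i-1}^2|\le3M^2$ for all $i$. Therefore $|s_l^2-\tau_k|\le CM^2$, and $\|W(s_l^2)-W(\tau_k)\|_p\le CM$. The lemma follows from these two bounds, \eqref{max}, \eqref{firststep} and \eqref{secondstep}.
\end{proof}

\begin{Prop}\label{coupling}
Fix $T>0$, $p\ge1$ and $\varepsilon>0$. For each $J\in\N$ there is, on an extension, a standard Brownian motion $W$ independent of $\F_J$ such that
\[
\|\Er_J-W\circ\bar v_J\|_{T,p}\le C\,2^{-J(1/2-\varepsilon)}.
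\]
\end{Prop}

\begin{proof}
We may increase $p$. So we can choose $p>4$, $\eta\in(0,1)$ and $\theta\in(0,1/2)$ such that
\begin{equation}\label{choice}
(1-\eta)\min\big(2\theta^2,\ 1/2-2/p\big)\ge1/2-\varepsilon .
\end{equation}
Put
\[
n:=\lceil2^{J(1-\eta)}\rceil,\qquad\delta:=T/n,\qquad t_i:=i\delta,\qquad J':=J+\lceil J/\gamma\rceil .
\]

\emph{Step 1: reduction to $1$-dependent variables.} For $0\le i\le n$, consider the disjoint finite sets
\[
\Lambda^{(i)}:=\big\{(j,k):J\le j<J',\ t_i-\delta/2\le k2^{-j}<t_i+\delta/2\big\}.
\]
Let $\zeta_i:=(g_\lambda)_{\lambda\in\Lambda^{(i)}}$ and $G:=(g_\lambda)_{\lambda\in\Lambda_J}$. Then $G,\zeta_0,\dots,\zeta_n$ are independent. For $1\le i\le n$, set $A_i:=\Lambda_J\cup\Lambda^{(i-1)}\cup\Lambda^{(i)}$ and
\[
\xi_i:=\E[\Er_J(t_i)-\Er_J(t_{i-1})\mid\F(A_i)]=2^{J\gamma}\int_{t_{i-1}}^{t_i}I_d\big(f^{A_i}(s)-f^{\Lambda_J}(s)\big)\,ds .
\]
The variable $\xi_i$ is a function of $(G,\zeta_{i-1},\zeta_i)$, and $\E[\xi_i\mid G]=0$. By \eqref{v1} and \eqref{hyper}, $\|\xi_i\|_p\le C\delta^{1/2}$. Put $S_k:=\sum_{i\le k}\xi_i$ and $s_k^2:=\E[S_k^2\mid G]$, with $S_0=s_0=0$. We have
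\[
\Er_J(t_k)-S_k=2^{-(J'-J)\gamma}\Er_{J'}(t_k)+2^{J\gamma}\sum_{i\le k}\int_{t_{i-1}}^{t_i}I_d\big(f^{\Lambda_{J'}}(s)-f^{A_i}(s)\big)\,ds .
\]

Let $s\in[t_{i-1},t_i]$ and $(j,k)\in\Lambda_{J'}\setminus A_i$. Then $j\ge J$ and $|s-k2^{-j}|\ge\delta/2$, so $|2^js-k|\ge c2^{J\eta}$. Lemma \ref{local}(b) and (c) give, for every $L$,
\[
\|f^{\Lambda_{J'}}(s)-f^{A_i}(s)\|\le C2^{J'-LJ\eta}.
\]
Since $J'\le CJ$, we can choose $L$ so that the right-hand side is at most $C2^{-J\gamma-J}$. Also $2^{-(J'-J)\gamma}\le2^{-J}$. By \eqref{bounded} and \eqref{hyper}, for every $p'\ge1$,
\begin{equation}\label{step1}
\big\|\max_{k\le n}|\Er_J(t_k)-S_k|\,\big\|_{p'}\le C2^{-J}.
\end{equation}
Now $\bar v_J(t_k)-s_k^2=\E[(\Er_J(t_k)-S_k)(\Er_J(t_k)+S_k)\mid G]$. By the Jensen and Cauchy--Schwarz inequalities, \eqref{bounded} and \eqref{step1} imply, for every $p'\geq 1$,
\begin{equation}\label{step1b}
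\big\|\max_{k\le n}|\bar v_J(t_k)-s_k^2|\,\big\|_{p'}\le C2^{-J}.
\end{equation}

\emph{Step 2: coupling on the grid.} Conditionally on $G$, Lemma \ref{blocks} applies with $M^p=\sum_i\E[|\xi_i|^p\mid G]$, and $\E M^p\le Cn\delta^{p/2}$. By Lemma \ref{glue}, there is a standard Brownian motion $W$, independent of $G$, such that
\begin{equation}\label{step2}
\big\|\max_{k\le n}|S_k-W(s_k^2)|\,\big\|_p\le Cn^{2/p}\delta^{1/2}\le C\delta^{1/2-2/p}.
\end{equation}

\emph{Step 3: filling in the grid.} For $t\in[0,T]$, put $k(t):=\lfloor t/\delta\rfloor$. Lemma \ref{kolmo}, applied with \eqref{v1} and with \eqref{v2}, gives for every $p'\geq1$
\[
\|\Er_J-\Er_J(t_{k(\cdot)})\|_{T,p'}\le C\delta^\theta,\qquad\|\bar v_J-\bar v_J(t_{k(\cdot)})\|_{T,p'}\le C\delta^{2\theta}.
\]
By \eqref{step1b}, also $\|\bar v_J-s^2_{k(\cdot)}\|_{T,p'}\le C\delta^{2\theta}$. Lemma \ref{modulus} and \eqref{bounded} then give
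\[
\|W\circ\bar v_J-W(s^2_{k(\cdot)})\|_{T,p}\le C\delta^{2\theta^2}.
\]
Combining these bounds with \eqref{step1} and \eqref{step2}, we obtain
\[
\|\Er_J-W\circ\bar v_J\|_{T,p}\le C\big(\delta^\theta+2^{-J}+\delta^{1/2-2/p}+\delta^{2\theta^2}\big).
\]
Since $\theta>2\theta^2$, the proposition follows from \eqref{choice}.
\end{proof}

\begin{proof}[End of the Proof of Theorem \ref{main1}]
(a) We first make the coupling independent of $T$, $p$ and $\varepsilon$. For $m\in\N$, let $C_m$ be the constant of Proposition \ref{coupling} for $T=p=m$ and $\varepsilon=1/m$. Choose $m(J)\to\infty$ so slowly that $C_{m(J)}\le2^{J/m(J)}$ for all large $J$. Let $\overline W_J$ be the Brownian motion provided at scale $J$ with $m=m(J)$. Each construction uses one auxiliary uniform variable, so all of them can be performed on a single extension.

For fixed $T,p,\varepsilon$ and all large $J$,
\begin{equation}\label{normalized}
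\|\Er_J-\overline W_J\circ\bar v_J\|_{T,p}\le2^{-J(1/2-2/m(J))}\le2^{-J(1/2-\varepsilon)}.
\end{equation}
For the remaining values of $J$, the left-hand side is finite by \eqref{bounded} and Lemma \ref{modulus}. The process $W_J(x):=2^{-J\gamma}\overline W_J(2^{2J\gamma}x)$ is a standard Brownian motion independent of $\F_J$, and it satisfies \eqref{eqmain1}. The almost sure bound follows from \eqref{eqmain1} with $\varepsilon/2$ and the Borel--Cantelli lemma.

(b) Let $\mu$ be the conditional law of $X(1)$ given $\F_0$. Let $D(\mu)$ be its $\dist_1$-distance to the set of Gaussian laws, Dirac masses included. By scaling, the conditional law of $2^{JH}X(2^{-J})$ given $\F_J$ is distributed as $\mu$. Hence
\[
\E|X(2^{-J})-Z(2^{-J})|\ge2^{-JH}\,\E D(\mu).
\]
Conditionally on $\F_0$, formula \eqref{product} shows that $X(1)$ lies in the sum of the chaoses of order at most $d$ generated by $(g_{j,k})_{j\ge0,\,k\in\Z}$. Its component of order $d$ is $I_d((\mathrm{Id}-P_0)^{\otimes d}\widetilde K_1)$, which is nonzero by Corollary \ref{positive}. As $d\ge2$, the tail bound \eqref{tail} shows that $\mu$ is almost surely not Gaussian. The set of Gaussian laws is closed, so $D(\mu)>0$ almost surely. We take $c=\E D(\mu)$.
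\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sec4}

We know from Proposition \ref{variance} and Corollary \ref{positive} that $0<\sigma<\infty$. We begin with part (b), by replacing the clock with a linear function.

\begin{Lemma}\label{linear}
The processes $W_J^\circ(t):=\sigma^{-1}\overline W_J(\sigma^2t)$ satisfy \eqref{eqmain2}.
\end{Lemma}

\begin{proof}
Put $Z(t):=\bar v_J(t)-\sigma^2t$. By \eqref{v2} and \eqref{v3}, for every $a\in(0,1)$,
\[
\|Z(t)-Z(s)\|_2\le C\min(2^{-J\beta},|t-s|)\le C2^{-J\beta(1-a)}|t-s|^a .
\]
Lemma \ref{kolmo} gives $\|Z\|_{T,p}\le C2^{-J\beta(1-a)}$ for all $p$. Then, by Lemma \ref{modulus}, for every $\theta\in(0,1/2)$,
\[
\|\overline W_J\circ\bar v_J-\sigma W_J^\circ\|_{T,p}\le C2^{-J\beta(1-a)\theta}.
\]
The exponent $\beta(1-a)\theta$ can be taken arbitrarily close to $\beta/2=1-\max_\ell h_\ell$, which is less than $1/2$. We conclude with \eqref{normalized}.
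\end{proof}

The $W_J^\circ$ are not independent of one another. The next lemma supplies what is needed for the divergent half of the Borel--Cantelli argument. Let $J_1:=1$ and $J_{n+1}:=J_n+\lceil\log_2(n+1)\rceil$. Then $J_n\ge n$ and $\log J_n\sim\log n$.

\begin{Lemma}\label{subseq}
Let $W$ be a standard Brownian motion, and let $\mathcal I_n\subset\R$ be intervals such that $\sum_n\Pb(\sigma\|W\|_{T,\infty}\in\mathcal I_n)=\infty$. Then, almost surely, the distance from $\|\Er_{J_n}\|_{T,\infty}$ to $\mathcal I_n$ is at most $2n^{-\gamma/2}$ for infinitely many $n$.
\end{Lemma}

\begin{proof}
The process
\[
D_n:=2^{J_n\gamma}(X_{J_{n+1}}-X_{J_n})=\Er_{J_n}-2^{-(J_{n+1}-J_n)\gamma}\Er_{J_{n+1}}
\]
is $\F_{J_{n+1}}$-measurable. By \eqref{bounded} and Lemma \ref{linear}, the variable
\[
R_n:=\|D_n-\Er_{J_n}\|_{T,\infty}+\|D_n-\sigma W^\circ_{J_n}\|_{T,\infty}
\]
satisfies $\|R_n\|_p\le Cn^{-\gamma}$ for every $p$. Taking $p$ large, we get $\sum_n\Pb(R_n>n^{-\gamma/2})<\infty$.

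Let $E_n\in\F_{J_{n+1}}$ be the event that $\|D_n\|_{T,\infty}$ lies within distance $n^{-\gamma/2}$ of $\mathcal I_n$. Since $W^\circ_{J_n}$ is independent of $\F_{J_n}$,
\[
\Pb(E_n\mid\F_{J_n})\ge\Pb(\sigma\|W\|_{T,\infty}\in\mathcal I_n)-\Pb(R_n>n^{-\gamma/2}\mid\F_{J_n}).
\]
The subtracted terms have an almost surely finite sum. So $\sum_n\Pb(E_n\mid\F_{J_n})=\infty$ almost surely. By L\'evy's conditional Borel--Cantelli lemma \cite[Chapter 7]{Kal}, infinitely many $E_n$ occur. Finally, $R_n\le n^{-\gamma/2}$ for all large $n$, almost surely, which gives the claim.
\end{proof}

\begin{proof}[End of the Proof of Theorem \ref{main2}]
Part (b) follows from Lemma \ref{linear} and the identity $\E\|W\|_{T,\infty}=\sqrt{\pi T/2}$. For part (a), we use the classical estimates (the second is in \cite{Chung})
\begin{align*}
\log\Pb(\|W\|_{T,\infty}\ge x)&\sim-\frac{x^2}{2T}\quad(x\to\infty),\\
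\log\Pb(\|W\|_{T,\infty}\le y)&\sim-\frac{\pi^2T}{8y^2}\quad(y\to0).
\end{align*}
For $a>0$ and $n\geq 2$, put $x_n:=\sigma\sqrt{2aT\log n}$ and $y_n:=\sigma\pi\sqrt{T/(8a\log n)}$. Then
\[
\Pb(\sigma\|W\|_{T,\infty}\ge x_n)=n^{-a+o(1)},\qquad\Pb(\sigma\|W\|_{T,\infty}\le y_n)=n^{-a+o(1)}.
\]

Let $a>1$. By the Borel--Cantelli lemma, almost surely $y_J<\sigma\|W_J^\circ\|_{T,\infty}<x_J$ for all large $J$. By \eqref{eqmain2}, $\|\Er_J-\sigma W_J^\circ\|_{T,\infty}$ almost surely decays exponentially in $J$. Letting $a\downarrow1$ proves ``$\le$'' in \eqref{limsup} and ``$\ge$'' in \eqref{liminf}.

Let $a<1$. Apply Lemma \ref{subseq} with $\mathcal I_n=[x_n,\infty)$, and then with $\mathcal I_n=[0,y_n]$. Almost surely, each of the inequalities
\[
\|\Er_{J_n}\|_{T,\infty}\ge x_n-2n^{-\gamma/2},\qquad\|\Er_{J_n}\|_{T,\infty}\le y_n+2n^{-\gamma/2}
\]
holds infinitely often. Since $\log J_n\sim\log n$, letting $a\uparrow1$ proves the two reverse inequalities.
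\end{proof}

\section{Proof of Theorem \ref{main3}}\label{sec5}

The upper bounds rest on the following truncation estimate.

\begin{Lemma}\label{trunc}
For every $L>0$, one has $\sup_{s\in[0,T]}\|f^{\Lambda_J}(s)-f^{\Lambda_J^*}(s)\|\le C2^{-LJ}$.
\end{Lemma}

\begin{proof}
Let $s\in[0,T]$. An index $(j,k)\in\Lambda_J\setminus\Lambda_J^*$ satisfies $j<-J^2$ or $|2^js-k|\ge2^{\eta J}$. By \eqref{decay} and Lemma \ref{local}(c), for every $L'>0$,
\[
\|f_\ell^{\Lambda_J\setminus\Lambda_J^*}(s)\|\le C2^{-J^2\beta/2}+C2^{J/2-L'\eta J}.
\]
Take $L'$ large and apply Lemma \ref{local}(b).
\end{proof}

\begin{proof}[End of the Proof of Theorem \ref{main3}]
(a) By \eqref{coef}, $X_J(t)-\widetilde X_J(t)=\int_0^tI_d(r_J(s))\,ds$, where $r_J(s)$ is the projection of $f^{\Lambda_J}(s)$ onto the closed span of the $\psi_{\boldsymbol\lambda}$ with $\boldsymbol\lambda\notin\mathcal S_J$. For large $J$ we have $\mathcal S_J\supset(\Lambda_J^*)^d$, and so $\|r_J(s)\|\le\|f^{\Lambda_J}(s)-f^{\Lambda_J^*}(s)\|$. Lemma \ref{trunc} and \eqref{hyper} give
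\[
\|X_J-\widetilde X_J\|_{T,p}\le\int_0^T\|I_d(r_J(s))\|_p\,ds\le C2^{-LJ}.
\]
By the Borel--Cantelli lemma, also $\|X_J-\widetilde X_J\|_{T,\infty}=O(2^{-J})$ almost surely. This difference is negligible in \eqref{eqmain1}, \eqref{limsup}, \eqref{liminf} and \eqref{eqmain2}.

(b) The set $\Lambda_J^*$ has at most $C2^J$ elements. When $\mathcal S_J=(\Lambda_J^*)^d$, the process $\widetilde X_J$ is a function of $(g_\lambda)_{\lambda\in\Lambda_J^*}$. By (a) and \eqref{bounded}, $\|X-\widetilde X_J\|_{T,2}\le C2^{-J\gamma}$. Since $e_n$ is finite and nonincreasing, this proves the upper bound.

For the lower bound, let $\varphi_1,\dots,\varphi_n$ and $Z$ be as in the definition of $e_n$. Let $P$ be the projection onto the span $V$ of the $\varphi_i$. Conditional expectation minimizes the mean square error, so \eqref{condexp} gives, for $R\geq 1/T$,
\[
\|X(T)-Z(T)\|_2^2\ge d!\,\|\widetilde K_T-P^{\otimes d}\widetilde K_T\|^2\ge\|K^R-(\Pi_RP)^{\otimes d}\widetilde K_T\|^2 .
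\]
Let $\varphi_1',\dots,\varphi_m'$, with $m\le n$, be an orthonormal basis of $\Pi_RV$. The function $(\Pi_RP)^{\otimes d}\widetilde K_T$ belongs to $(\Pi_RV)\otimes L^2(\R^{d-1})$. So the last expression is at least the squared distance from $K^R$ to this space. By Lemma \ref{spectral}, that squared distance is
\[
\|K^R\|^2-\sum_{i=1}^m\Big\|\int_\R K^R(x,\cdot)\varphi_i'(x)\,dx\Big\|^2\ge(cR-Cn)R^{-2H}.
\]
The choice $R=n\max(2C/c,1/T)$ shows that $e_n^2$ is at least a positive constant times $n^{1-2H}$.
\end{proof}

\appendix

\section{Some facts concerning multiple Wiener integrals}\label{appA}

The following results are in \cite[Chapters 3--7]{Janson}. One has $\|I_n(f)\|_2^2=n!\|\widetilde f\|^2\le n!\|f\|^2$, where $\widetilde f$ is the symmetrization of $f$. In particular,
\begin{equation}\label{permanent}
\E\big[I_n(\varphi_1\otimes\dots\otimes\varphi_n)\,I_n(\varphi_1'\otimes\dots\otimes\varphi_n')\big]=\per\big(\langle\varphi_i,\varphi_j'\rangle\big)_{i,j}.
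\end{equation}
If $P$ is the orthogonal projection onto a closed subspace $V\subset L^2(\R)$, then
\begin{equation}\label{condexp}
\E[I_n(f)\mid I_1(\varphi),\ \varphi\in V]=I_n(P^{\otimes n}f),
\end{equation}
and
\begin{equation}\label{product}
I_{n+m}(f\otimes f')=I_n(f)I_m(f')\quad\text{for }f\in V^{\otimes n},\ f'\in(V^\perp)^{\otimes m}.
\end{equation}
Let $F$ belong to the sum of the chaoses of order at most $n$. Hypercontractivity gives
\begin{equation}\label{hyper}
\|F\|_p\le C_{n,p}\|F\|_2 .
\end{equation}
If moreover $n\geq1$ and the component of order $n$ of $F$ is nonzero, then by \cite[Theorem 6.12]{Janson} there is $a>0$ such that
\begin{equation}\label{tail}
\Pb(|F|>x)\ge\exp(-ax^{2/n})\quad\text{for all large }x.
\end{equation}

\begin{Lemma}\label{covlemma}
Let $F$ and $F'$ each be a product of two variables of the form $I_n(\varphi_1\otimes\dots\otimes\varphi_n)$, with the same $n\le d$. Suppose that all the functions involved have norm at most $M$. Suppose also that $|\langle\varphi,\varphi'\rangle|\le\varrho$ whenever $\varphi$ occurs in $F$ and $\varphi'$ occurs in $F'$. Then $|\Cov(F,F')|\le C\varrho^2$, where $C$ depends only on $d$ and $M$.
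\end{Lemma}

\begin{proof}
By the diagram formula \cite[Chapter 3]{Janson}, $\E[FF']$ is a sum of products of inner products. The sum runs over the pairings of the $4n$ functions in which no pair lies within one multiple integral. The pairings with no pair joining $F$ to $F'$ add up to $\E F\,\E F'$. In any other pairing the number of joining pairs is even, because $F$ contains $2n$ functions. So there are at least two of them.
\end{proof}

The next lemma is Kolmogorov's continuity criterion, with its moment bound, combined with \eqref{hyper}.

\begin{Lemma}\label{kolmo}
Let $(Z(t))_{t\in[0,T]}$ be a process in the sum of the chaoses of order at most $2d$. Suppose that $Z(0)=0$ and $\|Z(t)-Z(s)\|_2\le M|t-s|^a$ for some $a\in(0,1]$. Then $Z$ has a continuous version and, for $0<\theta<a$ and $p\ge1$,
\[
\|Z\|_{T,p}+\Big\|\sup_{s\ne t}\frac{|Z(t)-Z(s)|}{|t-s|^\theta}\Big\|_p\le CM,
\]
where $C$ depends only on $d$, $T$, $a$, $\theta$ and $p$.
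\end{Lemma}

\section{Some useful lemmata}\label{appB}

\begin{Thm}[Sakhanenko \cite{Sak}; see also \cite{GZ}]\label{sakh}
Let $p>2$, and let $\xi_1,\dots,\xi_n$ be independent centred real random variables in $L^p$. Let $N_1,\dots,N_n$ be independent centred Gaussian variables with $\E N_i^2=\E\xi_i^2$. Then
\[
\dist_p\Big(\big(\textstyle\sum_{i\le k}\xi_i\big)_{k\le n},\big(\sum_{i\le k}N_i\big)_{k\le n}\Big)^p\le C_p\displaystyle\sum_{i=1}^n\E|\xi_i|^p,
\]
where $C_p$ depends only on $p$.
\end{Thm}

Optimal couplings can be chosen measurably with respect to a parameter \cite[Corollary 5.22]{Villani}. Consequently, if $\mu_G$ and $\mu_G'$ are the conditional laws of $S$ and $S'$ given a random element $G$, then
\begin{equation}\label{convex}
\dist_p(S,S')^p\le\E\big[\dist_p(\mu_G,\mu_G')^p\big].
\end{equation}
We also need the following version, which keeps track of independence.

\begin{Lemma}\label{glue}
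Let $G$ be a random element of a Polish space, and let $S$ be a random vector of $\R^n$ with conditional law $\mu_x$ given $G=x$. Let $\Psi(x,w)\in\R^n$ be a measurable function of $x$ and of $w\in C(\R_+)$. Let $\nu_x$ be the image of the Wiener measure under $\Psi(x,\cdot)$. Then, on the extension of the probability space by one independent uniform variable, there is a standard Brownian motion $W$, independent of $G$, such that
\[
\E\max_k|S_k-\Psi_k(G,W)|^p=\E\big[\dist_p(\mu_G,\nu_G)^p\big].
\]
\end{Lemma}

\begin{proof}
We construct the joint law of $(G,S,W)$. Given $G=x$, draw $(S,S')$ from a measurably chosen optimal coupling of $\mu_x$ and $\nu_x$. Then draw $W$ from the Wiener measure conditioned on $\Psi(x,w)=S'$. Since $S'$ has law $\nu_x$, the conditional law of $W$ given $G=x$ is the Wiener measure. So $W$ is a Brownian motion independent of $G$, and $\Psi(G,W)=S'$. The transfer theorem \cite[Theorem 6.10]{Kal} realizes this joint law with the given pair $(G,S)$.
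\end{proof}

\begin{Lemma}\label{modulus}
Let $W$ be a standard Brownian motion, and let $v,v'$ be nonnegative processes on $[0,T]$, each continuous or a step function. No independence is assumed. For $\theta\in(0,1/2)$ and $p\ge1$,
\[
\|W\circ v-W\circ v'\|_{T,p}\le C\big(1+\|v\|_{T,3p}+\|v'\|_{T,3p}\big)^{1/2}\|v-v'\|_{T,3p}^\theta ,
\]
where $C$ depends only on $\theta$ and $p$.
\end{Lemma}

\begin{proof}
Let $\Xi_m$ be the $\theta$-H\"older seminorm of $W$ on $[0,2^m]$. It has the law of $2^{m(1/2-\theta)}\Xi_0$. So $\Xi:=\sum_{m\ge0}2^{-m/2}\Xi_m$ has finite moments of all orders. Given $x,y\ge0$, take the least $m\ge0$ with $\max(x,y)\le2^m$. Then
\[
|W(x)-W(y)|\le\sqrt2\,\Xi\,(1+x+y)^{1/2}|x-y|^\theta .
\]
The lemma follows from H\"older's inequality.
\end{proof}

\end{document}
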